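\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\OO}{\mathcal O}

\begin{document}
\title{Compact weakly Einstein K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact non-Einstein weakly Einstein K\"ahler surface has $c_1^2<c_2$ and nonpositive signature, the signature being zero only in the conformally flat case. Outside that case its isometry group has dimension at most one, and is finite unless the surface is rational. On the other hand, every oriented two-sphere bundle over a closed oriented surface carries a conformally K\"ahler weakly Einstein metric which is neither Einstein nor conformally flat.
\end{abstract}
\maketitle

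\section{Introduction}
In the terminology of Euh, Park and Sekigawa \cite{EPS}, a Riemannian four-manifold is \emph{weakly Einstein} if $R_{ikpq}R_j{}^{kpq}$ is a function times $g_{ij}$. Einstein metrics have this property, as do scalar-flat conformally flat metrics. All other weakly Einstein metrics are called \emph{proper}. The conformally flat K\"ahler surfaces are, locally, the products of two real surfaces with opposite constant curvatures \cite{Ta}.

Derdzinski, Euh, Kim and Park \cite{DEKP} constructed proper weakly Einstein K\"ahler surfaces and asked whether compact ones exist. They proved \cite[Theorem 1.4]{DEKP} that a compact one admits no nonconstant transnormal function with a holomorphic gradient. (A function is transnormal if the length of its gradient is, locally away from critical points, a function of it.) Later Derdzinski, Kim and Park \cite[Theorem A]{DKP} showed that a compact one cannot be scalar-flat.

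Our first three theorems assume no symmetry. We write $s$ for the scalar curvature, $W^\pm$ for the halves of the Weyl tensor and $\sig M$ for the signature.

\begin{thm}\label{point}
In a non-Einstein weakly Einstein K\"ahler surface, every open set on which the metric is Einstein is flat. At every point $-s/3$ is an eigenvalue of $W^-$, and hence $|W^-|\ge2|W^+|$.
\end{thm}

\begin{thm}\label{chern}
A compact non-Einstein weakly Einstein K\"ahler surface $M$ satisfies
\[
c_1^2<c_2\qquad\text{and}\qquad\sig M\le0 .
\]
Its signature is zero if and only if it is conformally flat.
\end{thm}

\begin{thm}\label{equal}
Suppose that, in a weakly Einstein K\"ahler surface $M$, one has $|W^-|=2|W^+|$ on a nonempty open set of non-Einstein points. Then $M$ is conformally flat, or else it is noncompact and carries a nonconstant transnormal function with a holomorphic gradient.
\end{thm}

\begin{thm}\label{kill}
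A compact non-Einstein weakly Einstein K\"ahler surface $M$ with a nontrivial Killing field is conformally flat in each of the following cases.
\begin{itemize}
\item[(a)] $M$ is not a rational surface.
\item[(b)] $b_2(M)\le4$.
\item[(c)] $M$ has two linearly independent Killing fields.
\item[(d)] The traceless Ricci tensor has no zeros.
\end{itemize}
\end{thm}

Theorem~\ref{chern} alone contains \cite[Theorem 1.4]{DEKP}. Indeed, a transnormal function has no saddle points, so that its having a holomorphic gradient forces $\sig M\ge0$; see (\ref{fix}). Theorem~\ref{chern} also answers the question of \cite{DEKP} for all geometrically ruled surfaces and all surfaces with $c_1^2\ge c_2$. For instance, the one-point and two-point blow-ups of $\mathbb{CP}^2$, having no K\"ahler--Einstein metrics, have no weakly Einstein K\"ahler metrics at all. In \cite{DEKP} this was shown for $\mathrm U(2)$-invariant metrics. Theorem~\ref{equal} characterizes the local examples of \cite[Theorem 9.1]{DEKP} by a pointwise curvature condition, and Theorem~\ref{kill} removes transnormality in the cases listed.

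We do not settle the question of \cite{DEKP} in full. A compact proper K\"ahler example would have to have $c_1^2<c_2$ and negative signature. Its isometry group would be finite, except possibly on a rational surface with $b_2\ge5$, where we do not exclude a one-dimensional group.

The word `K\"ahler' cannot be replaced by `conformally K\"ahler' in these results on compact surfaces.

\begin{thm}\label{herm}
Let $L$ be a holomorphic line bundle of degree $d>0$ over a compact Riemann surface, with $d$ sufficiently large if the genus is zero. The ruled surface $\mathbb P(\mathbb C\oplus L)$ carries a proper weakly Einstein Hermitian metric, which is conformal to a K\"ahler metric and admits a nonconstant transnormal function with a holomorphic gradient.
\end{thm}

Thus every oriented $S^2$-bundle over a closed oriented surface, including $S^2\times S^2$, has a proper weakly Einstein metric. We know of no earlier compact proper examples; for local ones, see \cite{DEKP,DPS2} and the references there.

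At non-Einstein points the eigenvalue $-s/3$ comes from \cite[Theorem 5.1]{DEKP}; see also \cite{DPS1}. The difficulty in Theorem~\ref{point} is that Einstein regions satisfy the equation for free, while the metric is not known to be real-analytic. The equations of Sect.\,\ref{se} extend to arbitrary $s$ a system used in \cite{DKP} for $s=0$.

\section{Notation and preliminaries}\label{pr}
Manifolds are connected and tensor fields are smooth. On a K\"ahler surface $(M,g)$, let $\omega$, $\rho$ and $\eta=\rho-s\omega/4$ be the K\"ahler, Ricci and Einstein forms. The form $\eta$ is anti-self-dual. We treat $W^\pm$ as operators on $2$-forms, with $|W^\pm|^2=\operatorname{tr}(W^\pm)^2$, so that $|W^+|^2=s^2/24$. By \cite[Theorem 5.1]{DEKP},
\begin{equation}\label{we}
g\text{ is weakly Einstein if and only if }\ W^-\eta=-s\eta/3 .
\end{equation}
Equivalently, the curvature operator sends $\rho$ to a multiple of $\omega$.

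For a unitary frame $e_1,e_2$ of $T^{1,0}M$ we put $R_{i\bar jk\bar l}=g(R(e_i,\bar e_j)e_k,\bar e_l)$, where $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$, and
\[
K_1=R_{1\bar11\bar1},\qquad K_2=R_{2\bar22\bar2},\qquad B=R_{1\bar12\bar2},\qquad D=R_{1\bar21\bar2}.
\]
Then $s=2(K_1+K_2+2B)$. The frame splits $\omega$ as $\omega_1+\omega_2$, and $\Omega=\omega_1-\omega_2$ is anti-self-dual. The curvature operator acts on $(1,1)$-forms by $h_{i\bar j}\mapsto R_{i\bar jk\bar l}h_{l\bar k}$. Hence $\Omega$ is an eigenform of $W^-$, with $\eta$ a multiple of $\Omega$, if and only if $R_{1\bar11\bar2}=R_{1\bar22\bar2}=0$. In that case $2\eta=(K_1-K_2)\Omega$, and $W^-$ has the eigenvalues
\begin{equation}\label{spec}
K_1+K_2-s/3\ \ (\text{on }\Omega),\qquad B-s/12\pm|D| .
\end{equation}
We call the frame \emph{adapted} if, in addition, $K_1=-K_2$. Writing $\lambda=K_1$, we then have
\begin{equation}\label{ada}
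\eta=\lambda\Omega,\qquad s=4B,\qquad|W^-|^2=4|W^+|^2+2|D|^2 .
\end{equation}
By (\ref{we}), a weakly Einstein K\"ahler surface has adapted frames wherever $\eta\ne0$.

A Killing field on a compact K\"ahler surface is holomorphic. Near an isolated zero its flow is $(z_1,z_2)\mapsto(e^{ikt}z_1,e^{ilt}z_2)$, and we call the zero a \emph{saddle} if $kl<0$. The other components of the zero set are complex curves $\Sigma$. For a circle action the Lefschetz and localization formulae \cite{Ko,AB} give
\begin{equation}\label{fix}
\sig M=\sum\operatorname{sgn}(kl),\qquad\sum\Sigma\cdot\Sigma=\sum\frac1{kl},
\end{equation}
the right-hand sums being over the isolated zeros. Every nontrivial Killing field can be approximated by generators of circle actions with the same zeros, and so the first formula holds for it as well.

\section{An analyticity lemma}
The next proof combines majorants with the familiar device of composing a solution with a family of diffeomorphisms; cf.\ \cite{An}.

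\begin{lem}\label{ana}
Let $u$ be a smooth real function near $0\in\mathbb R^n$, and let $F_1,F_2$ be real-analytic functions of $m$-jets, defined near the $m$-jet of $u$ at $0$. Suppose that their linearizations $L_1,L_2$ at $u$ have, at $0$, principal symbols whose product is positive on $\mathbb R^n\smallsetminus\{0\}$. If $F_1[u]\,F_2[u]=0$ near $0$, then $u$ is real-analytic near $0$.
\end{lem}

\begin{proof}
At each point one of the functions $f_i=F_i[u]$ vanishes to infinite order. Fix an integer $r>n/2$. By the G\aa rding and Poincar\'e inequalities there are a small ball $\mathcal B$ about $0$ and $c>0$ such that, for the Sobolev inner products,
\begin{equation}\label{gar}
\langle L_1w,L_2w\rangle_r\ge c\|w\|_{m+r}^2\qquad\text{if }w\in C_c^\infty(\mathcal B).
\end{equation}
Choose $\psi\in C_c^\infty(\mathcal B)$ equal to $1$ near $0$. For a unit vector $e$, let $\Phi_t(x)=x+t\psi(x)e$. The formal Taylor series of $u\circ\Phi_t$ in $t$ is $u+w$, where $w=\sum_{k\ge1}w_kt^k$ and $w_k=\psi^k\partial_e^ku/k!$.

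By the chain rule, $f_i\circ\Phi_t$ is an analytic function of $t$ and of the $m$-jet of $u\circ\Phi_t$, depending smoothly on $x$. Its formal series is therefore
\[
f_i+L_iw+\sum c_{ij\beta}(x)\,t^j(j^mw)^\beta ,
\]
summed over the $(j,\beta)$ with $j\ge1$ or $|\beta|\ge2$. Cauchy's estimates give $\|c_{ij\beta}\|_{C^r}\le C^{j+|\beta|}$, uniformly in $e$. If $N_{ik}$ is the coefficient of $t^k$ in the last sum, then
\[
L_iw_k+N_{ik}=\psi^k\partial_e^kf_i/k!\,.
\]
At each point one of the two right-hand sides vanishes to infinite order, so that they are $\langle\,,\rangle_r$-orthogonal. Thus (\ref{gar}) yields $\|w_k\|_{m+r}\le C(\|N_{1k}\|_r+\|N_{2k}\|_r)$.

Since $H^r(\mathcal B)$ is a Banach algebra, the series $y=\sum\|w_k\|_{m+r}t^k$ is dominated, coefficientwise, by $H(t,y)=\sum(Ct)^j(Cy)^l$, with a larger $C$ and the sum over $j\ge1$ or $l\ge2$. By induction $y$ is dominated by the convergent solution of $Y=H(t,Y)$, $Y(0)=0$. Hence $|\partial_e^ku|\le C^kk!$ near $0$, for all $k\ge1$ and all $e$, which proves analyticity.
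\end{proof}

\section{Proof of Theorem~\ref{point}}\label{pp}
Let $\OO$ be the nonempty set where $\eta\ne0$. By (\ref{we}), $A=W^-+s/3$ is singular at all points of $\overline\OO$. We define
\[
M'=\{x\in\overline\OO:\ \eta\ne0\text{ at }x,\text{ or }\dim\operatorname{Ker}A=1\text{ at }x\}.
\]

\begin{lem}\label{reg}
The set $M'$ is open. On it $g$ is real-analytic and has local real-analytic adapted frames.
\end{lem}

\begin{proof}
Near $x\in M'$, let $\Omega$ be $\eta$ normalized to length $\sqrt2$ or, if $\eta=0$ at $x$, the normalized eigenform of $W^-$ for the eigenvalue close to $-s/3$. Then
\begin{equation}\label{F}
F=\tfrac12\langle W^-\Omega,\Omega\rangle+s/3=K_1+K_2
\end{equation}
is an analytic function of the $4$-jet of a K\"ahler potential, and $F=0$ on $\overline\OO$. As $\Omega$ is an eigenform, its variation does not contribute to the principal part of the linearization of $F$, which is
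\begin{equation}\label{lin}
\psi\mapsto-\psi_{1\bar11\bar1}-\psi_{2\bar22\bar2}.
\end{equation}
The symbol of (\ref{lin}) is definite, of the same sign as that for $s$. Off $\overline\OO$ the function $s$ is locally constant. So $\Delta F\cdot\Delta s=0$ near $x$, and Lemma~\ref{ana} shows that the potential is analytic. Consequently $\OO$ is dense near $x$, and the remaining claims follow.
\end{proof}

Let $Z$ be a component of $M\smallsetminus\overline\OO$, with boundary $\Gamma\ne\emptyset$. We must show that $Z$ is flat. By Lemma~\ref{reg}, $\dim\operatorname{Ker}A\ge2$ on $\Gamma$. Also, $\Gamma$ separates each small ball centered at one of its points, which a subset of a codimension-two submanifold cannot do. Hence
\begin{equation}\label{rank}
\text{if a tensor field }\Theta\text{ vanishes on }\Gamma,\text{ then }\nabla\Theta=\xi\otimes E\text{ at each point of }\Gamma,
\end{equation}
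for some covector $\xi$ and tensor $E$.

On $Z$ the metric is Einstein and $s$ is constant. So $W=W^-$ satisfies \cite{De}, \cite[Sect.\,16.73]{Be}
\begin{equation}\label{ein}
\sum_jI_j(\nabla W)_{ij}=0\quad(i=1,2,3),\qquad\nabla^k\nabla_kW=\frac s2W-6W^2+2|W|^2 .
\end{equation}
Here $I_1,I_2,I_3$ are the complex structures given by an orthogonal basis of anti-self-dual forms, and the first equation says that $W$ is divergence-free. At points of $\Gamma$, both (\ref{ein}) and $\det A=0$ hold to infinite order.

\emph{First let $s\ne0$ on $Z$.} At $x\in\Gamma$ we may write $A=\operatorname{diag}(0,0,s)$, and (\ref{ein}) gives
\begin{equation}\label{lap}
(\nabla^k\nabla_kA)_{ij}=s^2\delta_{ij}/2\qquad(i,j\le2).
\end{equation}
Use normal coordinates at $x$ and a radially parallel basis, and set $H_{ij}=A_{ij}-A_{i3}A_{j3}/A_{33}$ for $i,j\le2$. Then $\det H$ vanishes to infinite order at $x$. A space of singular real symmetric $2\times2$ matrices has dimension at most one. So, after a rotation of the basis, the linear part of $H$ is $\operatorname{diag}(0,\xi)$ for a linear form $\xi$. Thus $dA_{11}=dA_{12}=0$ at $x$, and $dA_{13}=0$ by (\ref{ein}).

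If $\xi\ne0$, the cubic terms of $\det H$ show that $H_{11}$, and hence $A_{11}$, has no quadratic part. This contradicts (\ref{lap}). Therefore $\xi=0$, and (\ref{ein}) with $\operatorname{tr}W=0$ gives $\nabla W=0$ at $x$. This holds at every point of $\Gamma$.

By (\ref{rank}) for $\Theta=\nabla W$, the quadratic part of $H$ is now a linear form times a matrix of linear forms. Having zero determinant, it is a quadratic form times a constant singular matrix. This again contradicts (\ref{lap}).

\emph{Thus $s=0$ on $Z$}, and so $W=0$ on $\Gamma$. Suppose that there is a least $m\ge1$ with $\nabla^mW\ne0$ at some point of $\Gamma$. There $\nabla^mW$ is symmetric in the $m$ differentiation indices, so that it equals $\xi^{\otimes m}\otimes C$ by (\ref{rank}). Differentiating (\ref{ein}) we get $\sum_jC_{ij}I_j\xi=0$, that is, $C=0$, a contradiction.

Hence $W$ vanishes to infinite order along $\Gamma$. Extended from $Z$ by zero, it is smooth on $M$, satisfies locally $|\nabla^k\nabla_kW|\le C|W|$, and vanishes on $\OO$. By Aronszajn's unique continuation theorem \cite{Ar} it is zero, and $Z$ is flat.

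So $-s/3$ is an eigenvalue of $W^-$ everywhere. As $\operatorname{tr}W^-=0$, this gives $|W^-|^2\ge s^2/6=4|W^+|^2$, completing the proof. Note that, as a consequence,
\begin{equation}\label{out}
\text{at points outside }M'\text{ one has }\eta=0\text{ and }\dim\operatorname{Ker}A\ge2 .
\end{equation}

\section{Proof of Theorem~\ref{chern}}
By Theorem~\ref{point} there are adapted frames at every point, so that (\ref{ada}) holds everywhere. The formulae $12\pi^2\sig M=\int(|W^+|^2-|W^-|^2)$, $4\pi^2c_1^2=\int\rho\wedge\rho=2\int(B^2-\lambda^2)$ and $c_1^2=2c_2+3\sig M$ become
\[
6\pi^2\sig M=-\int_M(B^2+|D|^2),\qquad4\pi^2(c_2-c_1^2)=\int_M(\lambda^2+|D|^2).
\]
Both inequalities follow, since $\lambda$ is not identically zero. The signature vanishes exactly when $B=D=0$, that is, when $W^\pm=0$.

\section{The structure equations}\label{se}
We work in $M'$ with an adapted frame, and put
\[
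\mu=\lambda+2B,\qquad\nu=\lambda-2B,\qquad\alpha=g(\nabla e_1,\bar e_2).
\]
Let $q,a,\bar b,\bar p$ be the values of $\alpha$ on $e_1,e_2,\bar e_1,\bar e_2$. A quantity has \emph{type} $(m,n)$ if it is multiplied by $\zeta_1^m\zeta_2^n$ when each $e_j$ is replaced by $\zeta_je_j$, with $|\zeta_j|=1$. Thus $a,b,p,q,D$ have the types $(1,0)$, $(0,1)$, $(-1,2)$, $(2,-1)$, $(2,-2)$.

Subscripts $1,2,\bar1,\bar2$ now denote covariant derivatives for the connections induced in the two line bundles spanned by $e_1$ and $e_2$, with $f_{1\bar2}=(f_1)_{\bar2}$. A bar over a letter is applied before differentiating.

The components $(\nabla R)_{1\bar11\bar2}$ and $(\nabla R)_{1\bar22\bar2}$ equal $\nu\alpha-D\bar\alpha$ and $\mu\alpha+D\bar\alpha$. So the second Bianchi identity reads
\begin{equation}\label{bia}
\begin{aligned}
\lambda_1&=-\mu a-Dp,&B_1&=\nu a-Dp,&D_{\bar1}&=\nu\bar p-D\bar a,\\
\lambda_2&=\nu b-\bar Dq,&B_2&=\mu b+\bar Dq,&D_2&=\mu q+Db.
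\end{aligned}
\end{equation}
The covariant exterior derivative of $\alpha$ is $g(R(\cdot,\cdot)e_1,\bar e_2)$. Five of its six components give
\begin{equation}\label{cod}
\begin{gathered}
q_2=a_1+a^2+bq,\qquad p_1=b_2-b^2-ap,\qquad\bar b_2-a_{\bar1}=B+|p|^2+|q|^2,\\
q_{\bar1}=\bar b_1+a\bar b-b\bar p,\qquad\bar p_2=a_{\bar2}-a\bar b+\bar aq .
\end{gathered}
\end{equation}
The two line bundles have the curvature forms $g(R(\cdot,\cdot)e_1,\bar e_1)-\alpha\wedge\bar\alpha$ and $g(R(\cdot,\cdot)e_2,\bar e_2)+\alpha\wedge\bar\alpha$. Hence, for $f$ of type $(m,n)$ and $k=m-n$,
\begin{equation}\label{com}
\begin{aligned}
f_{\bar11}-f_{1\bar1}&=bf_{\bar2}-\bar bf_2+[k(|q|^2-|b|^2)-m\lambda-nB]f,\\
f_{\bar22}-f_{2\bar2}&=\bar af_1-af_{\bar1}+[k(|a|^2-|p|^2)-mB+n\lambda]f,\\
f_{\bar21}-f_{1\bar2}&=-qf_{\bar1}-\bar pf_2+k(q\bar a-\bar pb)f,\\
f_{\bar2\bar1}-f_{\bar1\bar2}&=-\bar bf_{\bar1}-\bar af_{\bar2}+k(\bar a\bar b-\bar p\bar q)f .
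\end{aligned}
\end{equation}
Applying the third rule to $B-\lambda$ and $B+\lambda$, and using (\ref{bia}), we obtain
\begin{equation}\label{mix}
\begin{aligned}
\lambda a_{\bar2}-2B(\bar b_1+\bar pb)&=\nu a\bar b+\lambda q\bar a+(D\bar q)_1-2Dp\bar b+D\bar qa+\bar D\bar pq,\\
2Ba_{\bar2}+\lambda(\bar b_1+\bar pb)&=-\mu a\bar b+2Bq\bar a-(Dp)_{\bar2}+Dp\bar b-2D\bar qa+\bar D\bar pq .
\end{aligned}
\end{equation}
Switching $e_1$ with $e_2$ replaces $(\lambda,a,b,p,q,D)$ by $(-\lambda,-b,-a,-q,-p,\bar D)$. Also, $(\lambda,B)\ne(0,0)$ at any point of $M'$ where $D=0$.

\section{Proof of Theorem~\ref{equal}}
By (\ref{ada}) and analyticity, $D=0$ on some component $M_0$ of $M'$. There (\ref{bia}) gives $\nu p=\mu q=0$.

Suppose that $p\ne0$ on an open set. Then $\nu=0\ne\mu$ and $q=0$ there, and differentiating $\nu=0$ we get $a=b=0$. Thus $B$ is constant, while (\ref{cod}) gives $B=-|p|^2$ and $p_{\bar2}=0$. Hence also $p_2=0$. The second rule in (\ref{com}), for $f=p$, now yields $0=3|p|^2+B+2\lambda=2B$, a contradiction. So $p=0$ and, by symmetry, $q=0$.

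Next, (\ref{cod}) gives $a_{\bar2}=a\bar b=-\bar b_1$, which turns the first line of (\ref{mix}) into $Ba\bar b=0$. On an open set where $a\bar b\ne0$ we would have $B=0$ and $B_1=\lambda a\ne0$. Therefore $ab=0$.

If $a=b=0$ on $M_0$, then $B=0$ and $\lambda^2$ is a positive constant. So $M_0$ is closed, and $M=M_0$ is conformally flat.

Otherwise analyticity lets us order $e_1,e_2$, consistently on $M_0$, so that $b=0$ and $a\not\equiv0$. Put $\tau=(\lambda^2-\lambda B+2B^2)^{-1/3}$. From (\ref{bia})--(\ref{com}),
\[
\tau_1=\tau a,\qquad\tau_2=0,\qquad a_1=-a^2,\qquad a_{\bar1}=-B,\qquad a_2=a_{\bar2}=0 .
\]
Consequently $\tau(|a|^2-\lambda/2)$ is constant, and $|d\log\tau|$ is bounded on subsets of $M_0$ that are relatively compact in $M$. At a boundary point of $M_0$ the spectrum of $W^-$ is $(-s/3,s/6,s/6)$, so that $\lambda=B=0$ there by (\ref{out}). Thus $\log\tau$ would become infinite along a path of finite length. Hence $M_0=M$.

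The displayed equalities show that the $(2,0)$ part of $\nabla d\tau$ vanishes, that is, the gradient of $\tau$ is holomorphic. Since $\lambda$ is locally a function of $\tau$, so is $|d\tau|^2=2\tau^2|a|^2$. Finally, at critical points $e_2$ lies in the kernel of $\nabla d\tau$, and so the Killing field $J\nabla\tau$ has no isolated zeros. If $M$ were compact, (\ref{fix}) and Theorem~\ref{chern} would give $B=0$. Then $\lambda a=B_1=0$, contrary to $a\not\equiv0$. This proves Theorem~\ref{equal}.

\section{Curves of zeros of Killing fields}\label{cz}
In this and the next section, $\Sigma\subset M'$ is a small connected piece of a complex curve along which a nontrivial local holomorphic Killing field vanishes. The flow rotates the normal bundle of $\Sigma$ and preserves $\Omega$. We may thus take $e_2$ tangent to $\Sigma$.

By invariance, any of our quantities, or of their iterated derivatives, that has type $(m,n)$ vanishes along $\Sigma$ to order at least $|m|$. We write $O_j$ for terms vanishing to order $j$. In particular $D=0$ on $\Sigma$, and so $N=\lambda^2+4B^2>0$ there. Set
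\[
S=(\lambda\nu-2B\mu)/N,\qquad T=(\lambda\mu+2B\nu)/N .
\]
Then $S^2+T^2=2$, and $2\lambda\nu$, $4B\nu$, $8\lambda B$ equal $(1+S)N$, $(T-1)N$, $(T-S)N$. Solving (\ref{mix}) we get
\begin{equation}\label{sol}
\begin{aligned}
\bar b_1&=-\bar pb-Ta\bar b+O_3,\\
a_{\bar2}&=Sa\bar b+q\bar a+\frac\lambda N\big[(D\bar q)_1-2Dp\bar b\big]+\frac{2B}N\big[Dp\bar b-(Dp)_{\bar2}\big]+O_5 .
\end{aligned}
\end{equation}

The remaining equalities of this section hold on $\Sigma$. For $\sigma=\frac13\log(\lambda^2+\lambda B+2B^2)$, (\ref{bia}) gives $\sigma_2=b$, $d\lambda=\nu\,d\sigma$ and $dB=\mu\,d\sigma$. So $(\lambda,B)$ is the value at $\sigma$ of a nonzero real solution of the linear system
\begin{equation}\label{ode}
\dot\lambda=\lambda-2B,\qquad\dot B=\lambda+2B,\qquad\text{where }(\ )\dot{}=d/d\sigma .
\end{equation}
It follows that $\dot S=-T(3+T)$, $\dot T=S(3+T)$ and $\dot N=(3-S)N$. We define on $\Sigma$
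\[
U=a_{\bar1},\qquad V=a_{\bar1\bar11},\qquad P=p_1,\qquad X=|P|^2,\qquad\beta=|b|^2 .
\]
As $b_{\bar2}=\sigma_{2\bar2}$ is real, (\ref{cod}) shows that $U$ is real and
\begin{equation}\label{hes}
b_{\bar2}=U+B,\qquad b_2=P+b^2,\qquad\bar Pb=\beta_{\bar2}-(\beta+U+B)\bar b .
\end{equation}
Differentiating (\ref{sol}), (\ref{cod}) and (\ref{bia}) once in a normal direction, we find
\begin{equation}\label{one}
\begin{gathered}
\bar b_{1\bar1}=-\bar Pb-TU\bar b,\qquad a_{\bar2\bar1}=SU\bar b,\qquad q_{\bar1\bar1}=(1-T)U\bar b-2\bar Pb,\\
D_{\bar1\bar1}=\nu\bar P,\qquad B_{\bar11}=\nu U,\qquad S_{\bar11}=-T(3+S)U .
\end{gathered}
\end{equation}
The first, fourth and second rules in (\ref{com}), applied to $\bar b$, $a$ and $b$, then give
\begin{equation}\label{two}
\bar b_{\bar11}=-(1+T)U\bar b,\qquad U_{\bar2}=(1+S)U\bar b,\qquad P_{\bar2}=(S-1)Ub .
\end{equation}
In particular, $U=ce^{4\sigma}/N$ for a real constant $c$.

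We now compute $V$. The fourth rule for $f=b$, differentiated along $e_1$, yields
\[
b_{\bar2\bar11}=b_{\bar11\bar2}-\bar b\,b_{\bar11}-U(U+B+\beta)=-X-2S(2+T)U\beta-(1+T)U(U+B),
\]
where we used $b_{\bar11}=-P\bar b-TUb$. This is real. Since $bU_{\bar2}$ is real too, the derivatives $1,\bar1$ commute on $a_{\bar1}$. The third equation of (\ref{cod}) thus gives
\begin{equation}\label{V}
V=-2X+\phi_1\beta+\phi_0,\qquad\phi_1=-2S(2+T)U,\qquad\phi_0=-(1+T)U(U+B)-\nu U .
\end{equation}

Next, take the fourth rule for $f=a$, differentiate it along $\bar e_1$ and $e_1$, and move the subscript $\bar2$ to the end in $a_{\bar1\bar2\bar11}$. The result is
\begin{equation}\label{three}
V_{\bar2}-V\bar b-(1+S)U^2\bar b=a_{\bar2\bar1\bar11}+V\bar b+(S-T-2)U^2\bar b .
\end{equation}
We evaluate $a_{\bar2\bar1\bar11}$ from (\ref{sol}). The $\bar1\bar11$-derivatives of the terms occurring there are
\[
\begin{aligned}
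Sa\bar b&\ \mapsto\ SV\bar b-2(3T+S+2ST)U^2\bar b,&q\bar a&\ \mapsto\ (1-T)U^2\bar b-2U\bar Pb,\\
(D\bar q)_1&\ \mapsto\ \nu[(1-T)U\bar Pb-2X\bar b],&Dp\bar b&\ \mapsto\ \nu X\bar b,\\
(Dp)_{\bar2}&\ \mapsto\ (\nu X)_{\bar2}-2\nu X\bar b=\nu X_{\bar2}-(\nu+2\mu)X\bar b .
\end{aligned}
\]
With $\gamma=[(1+S)(1-T)/2-2]U$, equation (\ref{three}) becomes
\[
V_{\bar2}-(2+S)V\bar b=\tfrac12(1-T)X_{\bar2}+(T-2-3S)X\bar b+\gamma\bar Pb-4T(2+S)U^2\bar b .
\]
Substituting (\ref{V}) and (\ref{hes}), we arrive at the constraint
\begin{equation}\label{key}
dX=(h_1X+h_2\beta+h_3)\,d\sigma+h_4\,d\beta ,
\end{equation}
where $h_j=2k_j/(5-T)$ and
\[
\begin{gathered}
k_1=6-T+5S,\qquad k_2=\dot\phi_1-(2+S)\phi_1+\gamma,\qquad k_4=\phi_1-\gamma,\\
k_3=\dot\phi_0-(2+S)\phi_0+\gamma(U+B)+4T(2+S)U^2 .
\end{gathered}
\]

\section{The constraint at a complex pole}
We analyze (\ref{key}) by continuing it to complex values of $\sigma$, as in the Painlev\'e test.

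\begin{lem}\label{pole}
If $b\ne0$ everywhere on $\Sigma$, then $U=P=0$ on $\Sigma$.
\end{lem}

\begin{proof}
By (\ref{ode}), $\lambda$ and $B$ are entire functions of $\sigma$, and so $S,T,U,h_j$ are meromorphic on $\mathbb C$. For $\zeta\in\mathbb C$ with $\zeta^2+\zeta+2\ne0$, the function $\lambda-\zeta B$ is a combination of $e^{(3\pm i\sqrt7)\sigma/2}$ with two nonzero coefficients. It therefore has zeros, which are simple, and at which $B\ne0$. Taking $\zeta=2i$ we get a simple zero $\sigma_0$ of $N$. Taking $\zeta^2-\zeta+6=0$ we get a point $\sigma_1$ at which $T=5$.

Wherever $\beta$ is a function of $\sigma$, (\ref{hes}) gives $P=\Pi b/\bar b$ and $X=\Pi^2$, with $\Pi$ real. Together with the last equation of (\ref{two}), this yields
\begin{equation}\label{sys}
\dot\beta=\Pi+\beta+U+B,\qquad\beta\dot\Pi=\Pi(\Pi+\beta-U-B)+(S-1)U\beta .
\end{equation}

\emph{Suppose that $c\ne0$.} Let $\varepsilon=\sigma-\sigma_0$, and write $\sim$ for asymptotic equality as $\varepsilon\to0$. Then $S\sim-1/\varepsilon$, while $T$ and $U$ have simple poles. Any $f$ with a pole of order $j$ has $\dot f\sim jSf$. From $\phi_1\sim-2STU$, $\phi_0\sim-TU^2$ and $\gamma\sim-STU/2$ we obtain
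\begin{equation}\label{asy}
h_1=O(1),\qquad h_2\sim8S^2U,\qquad h_3\sim-3SU^2,\qquad h_4\sim3SU .
\end{equation}
The exterior derivative of (\ref{key}) is $(\dot h_4-h_1h_4-h_2)\,d\sigma\wedge d\beta=0$. The coefficient is $\sim-2S^2U$, and so is not identically zero. Thus $\beta$ is locally a function of $\sigma$, and we have (\ref{sys}) along with
\begin{equation}\label{extra}
2\Pi\dot\Pi=h_1\Pi^2+h_2\beta+h_3+h_4\dot\beta .
\end{equation}
Put $\beta=Uu/S$, $\Pi=Uy$ and $(\ )'=S^{-1}d/d\sigma$. Equations (\ref{sys}) become
\begin{equation}\label{lim}
u'=y+1+\cdots,\qquad u(y'+y)=y^2-y+u+\cdots .
\end{equation}
The dots stand for polynomials in $u,y$, of degrees at most $1$ and $2$ respectively, whose coefficients are meromorphic in $\sigma$ and vanish at $\sigma_0$. By (\ref{asy}), eliminating the derivatives from (\ref{extra}) leaves a cubic equation
\[
\Psi=\Psi_0+\cdots=0,\qquad\Psi_0=2y^3-2y^2-uy-8u^2,
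\]
in which the coefficient of $y^3$ is exactly $2$.

In view of (\ref{lim}), $u\Psi'$ is also a polynomial in $u,y$. Its value at $\sigma_0$ is
\[
\Psi_1=u(y+1)\,\partial_u\Psi_0+(y^2-y+u-uy)\,\partial_y\Psi_0 .
\]
The cubic $\Psi_0$ is irreducible, being a sum of coprime forms of degrees $3$ and $2$. It does not divide $\Psi_1$, since the lowest-degree part $4y^2-4uy-17u^2$ of $\Psi_1$ is not proportional to that of $\Psi_0$. Hence the resultant of $\Psi$ and $u\Psi'$ with respect to $y$ is a nonzero polynomial in $u$ with meromorphic coefficients.

So $u$ is algebraic over the field of meromorphic functions, and therefore so is $y$. They can be continued analytically to Puiseux series at $\sigma_0$, which still satisfy (\ref{lim}) and $\Psi=0$.

If $u$ has a pole of order $m>0$, then $y\sim mu$ and $\Psi\sim2m^3u^3$, which is impossible. If $u$ is bounded, then $u'\to0$, so that $y\to-1$ and $y'\to0$. The second equation in (\ref{lim}) now gives $u\to-1$. But $\Psi_0(-1,-1)=-13\ne0$. This contradiction shows that $U=0$.

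\emph{Now suppose that $U=0$ and $P\ne0$ on an open set.} There $d\log X=h_1\,d\sigma$ by (\ref{key}). Also $P_{\bar2}=0$, and so $(\log X)_{2\bar2}=-2\lambda$ by (\ref{com}). Therefore
\[
\dot h_1\beta+h_1B=-2\lambda .
\]
At $\sigma_1$ we have $S^2=-23$ and $\dot T=8S$. Thus $h_1$ has a simple pole there, with the nonreal residue $-(1+5S)/(4S)$. In particular $\dot h_1\not\equiv0$, and so $\beta$ is a meromorphic function of $\sigma$. So is $X=\Pi^2$. Then $h_1=\dot X/X$ has integer residues, a contradiction.
\end{proof}

\section{Local rigidity at zeros of Killing fields}
\begin{lem}\label{curve}
If a nontrivial local holomorphic Killing field has a nonisolated zero in $M'$, then $D=0$ on a nonempty open subset of $M'$.
\end{lem}

\begin{proof}
Choose holomorphic coordinates $z,w$ in which the flow rotates $z$, so that $\Sigma=\{z=0\}$, and an invariant potential $\varphi=\sum_j\varphi_j(w,\bar w)|z|^{2j}$. The metric of $\Sigma$ determines $\varphi_0$ up to a harmonic function. The curvature $B|_\Sigma$ of the normal bundle determines $\varphi_1$ up to multiplying $z$ by a holomorphic function of $w$.

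The equality $K_1=-K_2$ on $\Sigma$ then determines $\varphi_2$. For $j\ge3$, adding $\psi|z|^{2j}+O_{2j+2}$ to $\varphi$, with $\psi$ a function on $\Sigma$, changes (\ref{F}) by
\[
-j^2(j-1)^2\varphi_1^{-2}\psi\,|z|^{2j-4}+O_{2j-3},
\]
in view of (\ref{lin}). So $F=0$ determines all $\varphi_j$. By analyticity,
\begin{equation}\label{uniq}
\text{the metric of }\Sigma\text{ and the function }B|_\Sigma\text{ determine }g\text{ near }\Sigma .
\end{equation}
Shrinking $\Sigma$, we may assume that $b$ is identically zero or nowhere zero on it.

In the first case $\Sigma$ has constant curvature $-\lambda$, and $B$ is constant. By (\ref{uniq}), the rotations of $\Sigma$ about any point $w_0$ extend to holomorphic isometries fixing the curve $w=w_0$ pointwise. Thus $D=0$ along each such curve.

In the second case $U=P=0$ by Lemma~\ref{pole}, and $\dot\beta=\beta+B$ by (\ref{hes}). We may assume that $\lambda\ne0$. The function $\tau=e^{-\sigma}$ has $\tau_{22}=0$, and so the metric of $\Sigma$ is $d\tau^2/Q+Q\,d\theta^2$ with $Q=2\beta\tau^2$. From (\ref{ode}),
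\[
B=-\frac12\frac d{d\tau}\frac Q\tau,\qquad\tau^2\frac{d^2Q}{d\tau^2}+2Q=K\tau,
\]
where $K=2\tau(\lambda+2\beta)$ is constant.

These are the induced metric and the normal curvature of a fibre in the weakly Einstein K\"ahler surface built in \cite[Sect.\,9]{DEKP} from $Q$ and a base of constant curvature $K$. In that surface local rotations of the base lift to isometries fixing any given fibre pointwise, so that $D=0$ identically. Now (\ref{uniq}) completes the proof.
\end{proof}

\begin{lem}\label{saddle}
The conclusion of Lemma~\ref{curve} also holds if a holomorphic Killing field has a saddle $x$ at which $\eta\ne0$.
\end{lem}

\begin{proof}
Use Bochner's normal coordinates at $x$ \cite{Bo}. In them holomorphic isometries fixing $x$ are linear, and they preserve the potential
\[
\varphi=|z_1|^2+|z_2|^2+\sum_{|I|,|J|\ge2}c_{IJ}z^I\bar z^J .
\]
We take the flow to be diagonal. The coordinate frame at $x$ is then adapted, and $D=0$ at $x$. Since $x$ is a saddle, each term of $\varphi$ has $I=J$, or else the two entries of $I-J$ are nonzero and of the same sign.

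Suppose that terms with $I\ne J$ occur. Among those of least degree, let $\psi$ be the sum of the terms with one fixed value of $I-J$, having positive entries. All terms of lower degree are invariant under the diagonal torus. Hence $\psi$ satisfies the constant-coefficient linearization at $x$ of the condition that $R_{i\bar jk\bar l}\rho_{l\bar k}$ be a multiple of $\delta_{ij}$. With $\Delta_j=\partial_j\bar\partial_j$ and $\chi=(\mu\Delta_1-\nu\Delta_2)\psi$, this linearization reads
\[
2\lambda(\Delta_1^2+\Delta_2^2)\psi=0,\qquad\partial_1\bar\partial_2\chi=\partial_2\bar\partial_1\chi=0 .
\]
The operator $\partial_j$ is injective on polynomials divisible by $z_j$. So $\bar\partial_j\chi=0$, and $\Delta_1\chi=\Delta_2\chi=0$. As $\lambda\ne0$ and $\mu^2+\nu^2\ne0$, we get $\Delta_i\Delta_j\psi=0$ for all $i,j$. By the same injectivity $\bar\partial_i\bar\partial_j\psi=0$, and so $\psi=0$, since $|J|\ge2$.

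Therefore $\varphi$ is torus-invariant, and Lemma~\ref{curve} applies to the rotations of $z_1$.
\end{proof}

\section{Proof of Theorem~\ref{kill}}
Assume that $M$ is not conformally flat, and consider any effective isometric circle action on $M$. By Theorem~\ref{chern} and (\ref{fix}) it has a saddle. By Theorem~\ref{equal}, $D$ cannot vanish on a nonempty open subset of $M'$. Lemma~\ref{saddle} thus gives $\eta=0$ at the saddle, which proves (d).

By Lemma~\ref{curve}, every fixed curve $\Sigma$ is disjoint from $M'$. At a point of $\Sigma$, take a unitary frame with $e_2$ tangent to $\Sigma$. Invariance gives $R_{1\bar11\bar2}=R_{1\bar22\bar2}=D=0$. From (\ref{out}) and (\ref{spec}) we now get $K_1=K_2$ and $B-s/12=-s/3$, that is, $K_2=-2B$. As $\Sigma$ is totally geodesic, $K_2$ and $B$ are the curvatures of its tangent and normal bundles. Integration gives
\begin{equation}\label{self}
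\Sigma\cdot\Sigma=\operatorname{genus}(\Sigma)-1 .
\end{equation}

By Frankel's theorem \cite{Fr}, the action, having fixed points, is Hamiltonian, and its moment map is a perfect Morse--Bott function. The critical set consists of the saddles and the two connected extremal sets, each of which has the same first Betti number as $M$.

If both extremal sets are curves, the second formula in (\ref{fix}) shows that one of them has negative self-intersection. It is then a sphere by (\ref{self}). So $b_1(M)=0$ in all cases. As $M$ is covered by rational curves, namely the closures of the $\mathbb C^*$-orbits, it is rational. This proves (a). Now $c_1^2+c_2=12$, and Theorem~\ref{chern} yields $c_2\ge7$, that is, $b_2\ge5$. This proves (b).

In case (c), either a two-torus acts effectively by isometries, or $\mathrm{SU}(2)$ acts nontrivially. A two-torus makes $M$ a toric surface. Its $c_2$ invariant curves are then fixed curves of circle subgroups, so that each has self-intersection $-1$ by (\ref{self}). On a toric surface these self-intersections add up to $12-3c_2$ \cite[Sect.\,2.5]{Fu}. Thus $c_2=6$, a contradiction.

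Finally, let $\mathrm{SU}(2)$ act. Since $M$ is rational and $b_2\ge5$, it contains a $(-1)$-curve, which is necessarily invariant. The group cannot fix this curve pointwise, as it would then act trivially on the normal bundle, and hence on $M$. So the curve is an orbit. Its normal bundle being nontrivial, the nearby orbits are three-dimensional. The Euler characteristic $c_2$ is then the sum of those of the two nonprincipal orbits, and so $c_2\le4$. This contradiction proves (c).

\section{Compact Hermitian examples}
We prove Theorem~\ref{herm} with the ansatz used for Einstein metrics by Page and B\'erard-Bergery; see \cite[Sect.\,9.K]{Be}. Give the base a metric $h$ of area $\pi d$ and constant curvature $K=2\chi/d$, where $\chi$ is its Euler characteristic. Let $\omega_h$ be the area form. The circle bundle of $L$ or $L^{-1}$, for a suitable fibre metric, has a Chern connection form $\theta$ of period $2\pi$ with $d\theta=2\omega_h$. Consider
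\[
g=Q^{-1}dz^2+Q\,\theta^2+(1-z^2)h,\qquad|z|<z_0<1,
\]
where $Q$ is a positive function of $z$. From now on $(\ )\dot{}=d/dz$.

If $Q$ is smooth on $[-z_0,z_0]$, with $Q(\pm z_0)=0$ and $\dot Q(\pm z_0)=\mp2$, then $g$ extends to a smooth Hermitian metric on $\mathbb P(\mathbb C\oplus L)$. The gradient $Q\partial_z$ of $z$ is holomorphic and has squared length $Q(z)$. The metric $(1-z)^{-2}g$ is K\"ahler, since the form
\[
\frac{dz\wedge\theta}{(1-z)^2}+\frac{1+z}{1-z}\,\omega_h
\]
is closed.

Take an orthonormal frame $E_0,\dots,E_3$ with $E_0$ along $\partial_z$, $E_1$ along the circle fibres, and $E_2,E_3$ horizontal. Local isometries of the base lift to isometries acting on this frame as $\operatorname{diag}(1,1,-1,-1)$ and $\operatorname{diag}(1,-1,1,-1)$. So the curvature components with exactly three distinct indices vanish. The sectional curvatures are
\[
\begin{gathered}
K_{01}=-\frac{\ddot Q}2,\qquad K_{23}=\frac K{1-z^2}-\frac{(3+z^2)Q}{(1-z^2)^2},\\
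K_{02}=K_{03}=K_{12}=K_{13}=\frac Q{(1-z^2)^2}+\frac{z\dot Q}{2(1-z^2)} .
\end{gathered}
\]
The triple contraction of $R$ is therefore diagonal, and its $i$th entry is twice
\[
\sum_jK_{ij}^2+R_{0123}^2+R_{0231}^2+R_{0312}^2 .
\]
Hence $g$ is weakly Einstein if $K_{01}+K_{23}=0$, that is, if
\begin{equation}\label{Q}
\ddot Q+\frac{2(3+z^2)}{(1-z^2)^2}\,Q=\frac{2K}{1-z^2}.
\end{equation}
Unlike its K\"ahler counterpart in \cite{DEKP}, this equation is invariant under $z\mapsto-z$. For an even solution, the boundary conditions at $z_0$ imply those at $-z_0$.

Let $Y$ be the even solution of (\ref{Q}) with $Y(0)=1$ and with $K$ replaced by a parameter $\kappa\le0$. As long as $Y\ge0$, we have $\ddot Y\le-6Y$ and $\ddot Y\le2\kappa$. So $Y$ has a first positive zero $z_0\le\pi/(2\sqrt6)<1$, which is simple by concavity. This zero persists for small $\kappa>0$ and depends continuously on $\kappa$. The function $Q=2Y/|\dot Y(z_0)|$ satisfies the boundary conditions, and solves (\ref{Q}) with
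\[
K=2\kappa/|\dot Y(z_0)| .
\]
For $\kappa\le-1$ we have $z_0\le|\kappa|^{-1/2}$ and $|\ddot Y|\le C|\kappa|$ on $[0,z_0]$. Thus $|\dot Y(z_0)|\le C|\kappa|^{1/2}$, and $K\to-\infty$ as $\kappa\to-\infty$. Consequently $K$ assumes all nonpositive values and all small positive values. These include $2\chi/d$ in all the cases of Theorem~\ref{herm}.

The two Ricci eigenvalues differ by $K_{01}-K_{23}=-\ddot Q$, which is not identically zero. At $z=0$ the scalar curvature is $8Q(0)>0$. So $g$ is neither Einstein nor scalar-flat, and hence is proper. This completes the proof.

\end{document}
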